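\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb Z}

\title{The length of augmenting chains for $(1+\eps)\Delta$-edge-coloring is quadratic in $1/\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The standard way to extend a partial edge-coloring to one more edge is to shift colors along a chain of distinct edges. For $n$-vertex graphs of maximum degree $\Delta$ and $(1+\eps)\Delta$ colors, the worst-case length of a shortest such chain was known to lie between roughly $\eps^{-1}\log n$ and $\eps^{-4}\log n$. We prove that it is $\Theta(\eps^{-2}\log n)$ whenever $4/\Delta\le\eps\le\eta/\sqrt\Delta$ and $n\ge\Delta^C$, where $\eta$ and $C$ are absolute constants. The lower bound also holds for $\Delta+1$ colors, where it reads $\Omega(\Delta^2\log n)$, and it holds in simple bipartite graphs. Thus no construction of chains can match the lower bound of Chang, He, Li, Pettie, and Uitto for general recolorings.
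\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

Graphs are finite and simple unless we call them multigraphs. We write $n$ for the number of vertices, $\Delta$ for the maximum degree, and $q=\Delta+c=(1+\eps)\Delta$ for the number of colors, where $c=\eps\Delta$ is a positive integer. A \emph{partial coloring} gives colors from $\{1,\dots,q\}$ to some of the edges. It is \emph{proper} if adjacent edges never share a color. A color is \emph{missing} at a vertex if no edge at that vertex has it.

Vizing \cite{Viz} proved that $\Delta+1$ colors always suffice by showing that a proper partial coloring can be extended to any uncolored edge, at the price of recoloring some other edges. The edges involved form an \emph{augmenting subgraph}. The size of this subgraph is a basic parameter in sequential, distributed, dynamic, and measurable edge-coloring. Vizing's augmenting subgraphs have the following form.

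\begin{defn}[Augmenting chains]\label{def:chain}
A \emph{chain} is a sequence $(e_0,\dots,e_k)$ of distinct edges in which consecutive edges are adjacent and only $e_0$ is uncolored. Its \emph{length} is $k+1$. To \emph{shift} it, move the color of $e_{i+1}$ to $e_i$ for $i=0,\dots,k-1$ in turn. The chain is \emph{shiftable} if the coloring is proper after every move. It is \emph{augmenting} if, in addition, some color is missing at both ends of $e_k$ after the last move.
\end{defn}

A long line of work, summarized in Table~\ref{tab}, has reduced the size of augmenting subgraphs by joining many of Vizing's chains into one \emph{multi-step Vizing chain}. In particular, Bernshteyn and Dhawan \cite{BD} built augmenting chains of length $O(\eps^{-4}\log n)$, and the same construction drives their linear-time algorithm for $(1+\eps)\Delta$-edge-coloring.

The benchmark for these results is due to Chang, He, Li, Pettie, and Uitto \cite{CHLPU}, who showed that $\Omega(\eps^{-1}\log(\eps n))$ edges may have to be recolored. This settles the dependence on $n$ but not the dependence on $\eps$, which for $\Delta+1$ colors is the dependence on $\Delta$. The difference matters. For instance, Bhattacharya, Costa, Solomon, and Zhang \cite[\S2]{BCSZ} observe that an extension procedure whose running time matched the bound of \cite{CHLPU} would immediately give Vizing's theorem in near-linear time. (That result was later obtained by other means \cite{ABB}.) This leads to the question:

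\begin{quote}\textsl{How long can a shortest augmenting chain be? Can chains match the bound of Chang, He, Li, Pettie, and Uitto?}\end{quote}

\begin{table}[t]\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}\hline
Colors & Size of the augmenting subgraph & Reference\\\hline\hline
$\Delta+1$ & $O(n)$ & Vizing \cite{Viz}\\\hline
$\Delta+1$ & $\mathrm{poly}(\Delta)\sqrt n$ & Greb\'ik--Pikhurko \cite{GP} (implicit)\\\hline
$\Delta+1$ & $O(\Delta^6\log^2n)$ & Bernshteyn \cite{Ber}\\\hline
$\Delta+1$ & $O(\Delta^7\log n)$ & Christiansen \cite{Chr}\\\hline
$\Delta+1$ & $\tilde O(\Delta^2+\sqrt{\Delta n})$ & Bhattacharya et al.\ \cite{BCSZ}\\\hline
$(1+\eps)\Delta$ & $\tilde O(\eps^{-2})$ for $\eps=\tilde\Omega(1/\sqrt\Delta)$ & Duan--He--Zhang \cite{DHZ}\\\hline
$(1+\eps)\Delta$ & $O(\eps^{-4}\log n)$ & Bernshteyn--Dhawan \cite{BD}\\\hline
$(1+\eps)\Delta$ & $O(\eps^{-2}\log n)$ for $\eps\ge4/\Delta$ & \textbf{This paper}\\\hline\hline
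$(1+\eps)\Delta$ & $\Omega(\eps^{-1}\log(\eps n))$ for $\eps\le1/3$ & Chang et al.\ \cite{CHLPU}\\\hline
$(1+\eps)\Delta$ & $\Omega(\eps^{-2}\log n)$ for chains, $\eps\le\eta/\sqrt\Delta$ & \textbf{This paper}\\\hline
\end{tabular}
\medskip
\caption{Upper and lower bounds. Tildes hide factors polylogarithmic in $n$.}\label{tab}
\end{table}

Our main result shows that they cannot.

\begin{theo}[Quadratic lower bound]\label{theo:lower}
There are constants $\eta,C>0$ such that the following holds whenever $1/\Delta\le\eps\le\eta/\sqrt\Delta$ and $n\ge\Delta^C$. Some $n$-vertex bipartite graph of maximum degree $\Delta$ has a proper partial $(1+\eps)\Delta$-edge-coloring with one uncolored edge in which every augmenting chain has length $\Omega(\eps^{-2}\log n)$.

In particular, with $\Delta+1$ colors, length $\Omega(\Delta^2\log n)$ may be necessary.
\end{theo}

The theorem applies to all chains, whether or not they are made of fans and alternating paths, and however much time is spent finding them. To our knowledge, it is the first lower bound for chains that is superlinear in $\Delta$. It is tight as soon as there are four spare colors.

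\begin{theo}[Matching upper bound]\label{theo:upper}
Let $4/\Delta\le\eps\le1$. In every proper partial $(1+\eps)\Delta$-edge-coloring of an $n$-vertex graph of maximum degree $\Delta$, every uncolored edge is the start of an augmenting chain of length $O(\eps^{-2}\log n)$.
\end{theo}

Together, the two theorems determine the worst-case length up to a constant factor for $4/\Delta\le\eps\le\eta/\sqrt\Delta$ and $n\ge\Delta^C$. For each fixed $c\ge4$ and large $\Delta$, it is $\Theta(\Delta^2\log n)$.

We should be clear about what is not proved. Theorem~\ref{theo:lower} does not apply to arbitrary augmenting subgraphs, or to sequences of shifts that reuse edges. Sadeh and Kaplan \cite{SK} showed that general recolorings can be cheaper than shifts, by giving instances where the bound of \cite{CHLPU} holds for shifts although $O(1)$ recolorings suffice. Our instances exhibit a quadratic gap of this kind for chains (Remark~\ref{rem:gap}). For general augmenting subgraphs with $c\ge4$, the exponent of $1/\eps$ is now between $1$ and $2$, and any improvement on $2$ must go beyond chains. Theorem~\ref{theo:upper} makes no claim about running time, and we do not know whether it holds for $c\le3$.

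\subsection{Overview of the construction and its analysis}

For this discussion, think of $c$ as a constant. While a chain is shifted, one of its edges is uncolored. We call that edge the \emph{hole}. The hole can travel along a path that alternates between two colors $\alpha$ and $\beta$, and at any vertex it may trade one of these colors for a color missing there.

Up to about $\Delta^2$ alternating paths pass through a vertex $v$. Trading \emph{one} color leads from them to about $\Delta$ new paths that start at $v$. This suggests that the set of reachable paths doubles every $O(\Delta)$ steps, in agreement with \cite{CHLPU}. Trading \emph{both} colors may lead to just one new path per vertex, and then doubling takes about $\Delta^2$ steps. Our construction makes the first kind of trade useless.

\subsubsection*{Tracks and return arcs}
As in \cite{CHLPU}, we split the palette in two, so that the colors missing at the two ends of the hole always lie in different parts. The hole moves along a \emph{track}, which is a path with $\Theta(\Delta)$ parallel edges between consecutive vertices. If the hole trades $\alpha$ for $\gamma$ and keeps $\beta$, then the edge of color $\gamma$ takes it back to an earlier vertex of the track. The $\beta$-edge at that vertex is already in the chain. So the hole can leave the track only by trading both colors.

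\subsubsection*{Collectors}
It follows that only $O(1)$ alternating paths branch off at a typical vertex of a track. We choose the missing colors so that the color pairs of these paths are evenly distributed. Two layers of \emph{collectors} then gather the paths into new tracks, $\Theta(\Delta^2)$ paths to a track. A piece of track whose length is a small constant times $\Delta^2$ thus produces at most half a track on average. Hence the construction grows by only a constant factor for every $\Theta(\Delta^2)$ steps of the chain.

\subsubsection*{Removing parallel edges}
We make the graph simple by passing to a voltage lift \cite{Gro}. An arbitrary lift would send the returning hole to a fresh copy of the earlier vertex. We choose the voltages so that, for every pair of colors, the hole returns to the very copy it has visited.

\subsubsection*{The upper bound}
Theorem~\ref{theo:upper} uses multi-step Vizing chains \cite{DHZ,GP,Ber}. We analyze them by a count in the style of Rosenfeld \cite{Ros}, which plays the role of entropy compression in \cite{BD23,BD}. Two choices give the sharp bound. First, as in the algorithm of Misra and Gries \cite{MG}, each alternating path starts at the center of its fan. The preceding path can then be recovered from its two colors alone. Second, among the candidates for each color of the next path, we discard the two used most recently. If the new path still collides with an earlier one, then a discarded color must belong to some path in between. This saves a factor of about $\Delta$ in the count of collisions.

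\medskip
Section~\ref{sec:prelim} fixes terminology. The construction is given in \S\ref{sec:constr} and its chains are described in \S\ref{sec:chains}. Theorems~\ref{theo:lower} and~\ref{theo:upper} are proved in \S\ref{sec:lower} and \S\ref{sec:upper}. The last section does not depend on \S\S\ref{sec:constr}--\ref{sec:lower}.

\section{Notation and Preliminaries on Augmenting Chains}\label{sec:prelim}

The letter $\phi$ always denotes the original coloring, and the color of an edge means its color under $\phi$. Given a shiftable chain, the \emph{current} coloring is the one obtained by shifting it, and the \emph{hole} is its last edge. Edges of the chain are \emph{used}, and their endpoints are \emph{touched}. Missing colors refer to the current coloring unless we say otherwise. All implicit constants are absolute.

An unused edge still has its original color, which gives the following rule.

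\begin{fact}\label{fact:step}
Let a shiftable chain have hole $xy$, and let $yz$ be an unused edge of color $g$. Appending $yz$ gives a shiftable chain if and only if $g$ is missing at $x$. After this step, $g$ is no longer missing at $x$ and is missing at $z$. No other set of missing colors changes.
\end{fact}

We call $y$ the \emph{pivot} of this step. We use Fact~\ref{fact:step} throughout without further reference.

\section{The Construction}\label{sec:constr}

Let $c\le\eta\sqrt\Delta$, where $\eta$ is a small constant, and put
\[
p=\lfloor q/(8c)\rfloor,\qquad \pi=p(p-1),\qquad K=72c,\qquad N=2q+1 .
\]
By choosing $\eta$ small, we may assume that $p/K$ exceeds any given constant.

Fix $8p$ disjoint sets of $c$ colors each, called \emph{bundles}. Divide them into two \emph{sides} $A$ and $B$ of $4p$ bundles each, and divide each side into two \emph{halves} of $2p$ bundles each. We also regard sides and halves as sets of colors. The bundles of a half $H$ are named
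\[
H[0],\dots,H[p-1]\qquad\text{and}\qquad H\langle0\rangle,\dots,H\langle p-1\rangle .
\]

\subsection{Networks and their lifts}

\begin{defn}[Networks]
A \emph{network} is a finite directed multigraph with no two opposite arcs, together with the following data. Each vertex $v$ has a side and a bundle $\mu(v)$ of that side. Each arc has a color and a \emph{voltage} in $\Z_N$. We require that:
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} each arc joins vertices of different sides, and its color lies in the side of its head;
\item\label{N2} the arcs incident to a vertex $v$ have distinct colors, none of which is in $\mu(v)$;
\item\label{N3} parallel arcs have distinct voltages.
\end{enumerate}
\end{defn}

The \emph{lift} of a network is the following colored graph. It has a \emph{copy} $(v,i)$ of each vertex $v$ for every $i\in\Z_N$. An arc $u\to v$ of color $g$ and voltage $j$ gives an edge of color $g$ between $(u,i)$ and $(v,i+j)$ for every $i$. Finally, for each copy $(v,i)$ and each color outside $\mu(v)$ that does not yet appear there, we attach a pendant edge of that color.

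The lift is simple, bipartite, and properly colored. Every copy of $v$ has degree $\Delta$ and misses exactly the colors in $\mu(v)$.

\subsection{Tracks}

A \emph{track} has a \emph{type} $(H,H')$, which is an ordered pair of halves from different sides, and a \emph{phase} $s_0\in\{0,\dots,\pi-1\}$. There are eight types. The track has vertices $v_0,v_1,v_2,\dots$, and $v_0$ is its \emph{source}.

For odd $i$, the vertex $v_i$ has the side of $H$, and there is one \emph{track arc} $v_{i-1}\to v_i$ of each color in $H$. For even $i$, the vertex $v_i$ has the side of $H'$, and if $i>0$ there is one track arc $v_{i-1}\to v_i$ of each color in $H'$. The bundle $\mu(v_0)$ will be a bundle of $H'$.

\subsubsection*{Missing colors}
Divide $v_1,v_2,\dots$ into \emph{stretches} of $K$ consecutive vertices, numbered $s_0,s_0+1,\dots$. Let $A^*\subset A$ and $B^*\subset B$ be the two halves other than $H$ and $H'$, and define
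\[
T_A(s)=A^*[\,s\bmod p\,],\qquad T_B(s)=B^*[\,s\bmod(p-1)\,].
\]
A vertex $v$ of side $X$ in stretch $s$ gets $\mu(v)=T_X(s)$. The source and the vertices of the first three stretches are \emph{young}. All other vertices of the track are \emph{old}.

\subsubsection*{Voltages}
A \emph{state} is a triple $(\kappa_A,\kappa_B,X)$ with $\kappa_A,\kappa_B\in\{0,1,2\}$ and $X\in\{A,B\}$. Allow a transition from $(\kappa_A,\kappa_B,X)$ to $(\kappa'_A,\kappa'_B,Y)$ when $Y\ne X$, $\kappa'_X=\kappa_X$, and $\kappa'_Y\ne\kappa_Y$. The resulting digraph on the $18$ states is strongly connected, and all its in-degrees and out-degrees equal $2$. So it has an Euler circuit, which has length $36$ and visits each state twice.

Assign states to $v_1,v_2,\dots$ by following this circuit periodically, starting at a state whose third entry is the side of $v_1$. Then the third entry is always the side of the vertex, and each state occurs exactly $4c$ times in each stretch.

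A track arc $v_0\to v_1$ of color $g$ has voltage $g$. For $i\ge2$, if $v_i$ has side $X$, then the track arc $v_{i-1}\to v_i$ of color $g$ has voltage
\begin{equation}\label{eq:volt}
\bigl(\kappa_X(v_i)-\kappa_X(v_{i-1})\bigr)\,g .
\end{equation}
The coefficient is $\pm1$ or $\pm2$, which is a unit in $\Z_N$. Hence \ref{N3} holds.

\subsubsection*{Return arcs}
In each stretch, index the vertices with a given state by $\Z_{4c}$. Let $z$ be an old vertex in stretch $s$, with state $(\kappa_A,\kappa_B,X)$ and index $u$, and let $Y$ be the other side. We add the following \emph{return arcs} from $z$. They all have voltage $0$, and their heads all have state $(\kappa_A,\kappa_B,Y)$.
\begin{itemize}
\item For $0\le j<c$, an arc with the $j$-th color of $T_Y(s-3)$ goes to the vertex of index $u+j$ in stretch $s-2$.
\item For $0\le j<4c$, an arc with the $j$-th color of $T_Y(s-2)\cup\dots\cup T_Y(s+1)$ goes to the vertex of index $u+j$ in stretch $s-3$.
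\end{itemize}
The return arcs from $z$ have distinct heads. A vertex of side $Y$ in stretch $r$ receives at most one return arc of each color in
\begin{equation}\label{eq:in}
T_Y(r-1)\cup T_Y(r+1)\cup T_Y(r+2)\cup T_Y(r+3)\cup T_Y(r+4),
\end{equation}
and it receives no other return arcs. Since $p$ is large, \ref{N2} holds.

\subsection{Collectors}

A \emph{stub} is a vertex $y$ together with two unions of bundles: a set $P(y)$ in the side of $y$ and a set $R(y)$ in the other side. Informally, $R(y)$ lists the colors for which $y$ still needs outgoing arcs, and $P(y)$ lists the colors that may be missing at $y$ when such an arc is used.

Every vertex $y$ of a track is a stub. Let $Y$ be its side and let $X$ be the other side. We set
\[
\begin{array}{lll}
R(y)=T_X(s_0)\cup\dots\cup T_X(s_0+5), & P(y)=Y & \text{if $y$ is young},\\[3pt]
R(y)=T_X(r+2)\cup T_X(r+3), & P(y)=T_Y(r-1)\cup\dots\cup T_Y(r+4) & \text{if $y$ is old, in stretch $r$}.
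\end{array}
\]

To \emph{collect} a finite family of stubs, do the following.
\begin{enumerate}
\item Give each stub an ordered pair $(i,j)$ of distinct elements of $\{0,\dots,p-1\}$. Among the stubs with the same $R$ and $P$, use the $\pi$ pairs as evenly as possible.
\item Let the stub $y$ have the pair $(i,j)$. For each half $H$ that meets $R(y)$, and each bundle
\[
\rho\subseteq(R(y)\cap H)\cup H\langle i\rangle\cup H\langle j\rangle,
\]
the stub makes one \emph{request} for $\rho$. The \emph{label} of the request is $(P(y),H,\tau)$, where $\tau=H\langle j\rangle$ if $\rho=H\langle i\rangle$, and $\tau=H\langle i\rangle$ otherwise.
\item For each label $(P,H,\tau)$, create new vertices called \emph{$(P,H)$-collectors}, each with the side of $H$ and with $\mu=\tau$. Their number is the largest number of requests with this label for a single bundle. Assign the requests with this label to them so that no collector receives the same bundle twice.
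\item Realize each request for $\rho$ by $c$ \emph{collector arcs} from the stub to the collector, one of each color in $\rho$. The voltage of such an arc equals its color.
\end{enumerate}
This preserves \ref{N1}--\ref{N3}. Indeed, $\tau\ne\rho$ in every request, and the colors requested by a track vertex appear on none of its track or return arcs.

To \emph{process} a family of track vertices, first collect it. Make each resulting $(P,H)$-collector $y$ into a stub with $R(y)=P$ and $P(y)=H$, and collect these stubs. Every collector of this second layer is an $(H,H')$-collector for some type $(H,H')$. It becomes the source of a new track of that type.

\subsection{Assembling the network}

A \emph{block} consists of $8\pi$ tracks, one of each type and phase. After a family is processed, we choose the phases of the new tracks so that they fit into as few blocks as possible. We complete these blocks with extra tracks whose sources have no incoming arcs.

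Let $h\ge3$ and $k\ge2$ be integers, to be chosen in \S\ref{sec:lower}, and put
\[
L=hK,\qquad D=(k-1)L .
\]
Tracks are built in \emph{segments} of $h$ stretches, with the source counted in the first segment. The segments are grouped into \emph{batches} $(j,i)$, where $1\le j\le k$ and $0\le i\le D$. We build the batches in lexicographic order.
\begin{itemize}
\item Batch $(1,0)$ consists of the first segments of one \emph{initial} block.
\item For $i<D$, we process the vertices of batch $(j,i)$. The first segments of the new blocks form batch $(j,i+1)$.
\item For $j<k$, we extend every existing track by one segment. These segments form batch $(j+1,0)$.
\end{itemize}
A vertex is \emph{unfinished} if it lies in a batch $(j,D)$ or is the last vertex of a track in the final network.

Take the lift of this network. Choose two tracks of the initial block with types $(H,H')$ and $(H',H)$, and let $x$ and $x'$ be copies of their respective sources. Delete one pendant edge at $x$ with a color in $H'$, and one pendant edge at $x'$ with a color in $H$. Add the uncolored edge $e=xx'$. This defines the graph $G$ and the coloring $\phi$. The graph is simple and bipartite, and its maximum degree is $\Delta$.

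\section{Analysis of Chains in the Construction}\label{sec:chains}

The goal of this section is the following.

\begin{prop}\label{prop:long}
Every augmenting chain in $G$ has length at least $D$.
\end{prop}

Call a shiftable chain starting at $e$ \emph{regular} if none of its edges, except possibly the last, is incident to a copy of an unfinished vertex. We will describe all regular chains. We refer to vertices and edges of $G$ by their images in the network when the copy is clear. We say that a chain \emph{takes} an arc if it appends a copy of that arc with the tail as the pivot. Each description below applies until the chain ends.

\begin{lemma}[Crossing a track]\label{lem:track}
Suppose a regular chain takes a track arc $f_1$ from the source $v_0$ of a track of type $(H,H')$. Suppose that the colors missing at $v_0$ lie in $H'$, and that no copy of another vertex of the track was touched earlier. Then the chain takes consecutive track arcs $f_1,\dots,f_m$, where $f_i$ goes from $v_{i-1}$ to $v_i$. It may next take some return arcs with a common tail. It then takes a collector arc from a vertex $y\in\{v_0,\dots,v_m\}$ at which all missing colors lie in $P(y)$.
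\end{lemma}

\begin{proof}
Suppose the chain has taken $f_1,\dots,f_i$. The colors missing at $v_i$ are $\mu(v_i)\cup\{\phi(f_i)\}$. If $i\ge2$, those missing at $v_{i-1}$ are $\mu(v_{i-1})\cup\{\phi(f_{i-1})\}$. If $i=1$, they lie in $H'$. As $f_i$ is used, there are only two possibilities for the next step.
\begin{enumerate}[label=(\alph*)]
\item The chain takes a track arc $f_{i+1}$ from $v_i$. If $i\ge2$, then $\phi(f_{i+1})=\phi(f_{i-1})$, and the set of colors missing at $v_{i-1}$ reverts to $\mu(v_{i-1})$.
\item The pivot is a vertex $z\in\{v_{i-1},v_i\}$, and the color of the new edge lies in $\mu(z')$. Here $z'$ is the other end of $f_i$, and $z'\ne v_0$.
\end{enumerate}
Consider the first step of kind (b), and let $m$ be the value of $i$ at that time. If $z$ is young, then $\mu(z')\subseteq R(z)$, so the chain takes a collector arc. The colors missing at $z$ lie in its side, which is $P(z)$, and we are done.

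Suppose now that $z=v_a$ is old. Let it have side $X$ and lie in stretch $s$, and let $Y$ be the other side. Then $\mu(z')$ is one of $T_Y(s-1)$, $T_Y(s)$, $T_Y(s+1)$, so the chain takes a return arc from $z$. As long as $z$ remains the pivot, the colors missing there are $T_X(s)\cup\{\phi(f_a)\}$.

We claim that each return arc from this copy of $z$ ends at the copy of its head that lies on $f_1,\dots,f_m$. By (a), these track arcs alternate between two colors $g_A\in A$ and $g_B\in B$. Let $(v_i,\sigma_i)$ be the copies on them. By \eqref{eq:volt} and the transition rule,
\[
\sigma_i-\kappa_A(v_i)\,g_A-\kappa_B(v_i)\,g_B
\]
is the same for all $1\le i\le m$. A return arc has voltage $0$, and its ends have equal values of $\kappa_A$ and of $\kappa_B$. The claim follows.

Suppose, then, that the hole is a return arc $z\to w$, where $w=v_b$ lies in stretch $r\in\{s-3,s-2\}$. No other return arc from $z$ ends at $w$. By (a), the colors missing at $w$ are therefore $T_Y(r)$ and the color of the hole. So a step with pivot $z$ uses a color of $T_Y(r)$ and takes another return arc from $z$.

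A step with pivot $w$ uses a color of $T_X(s)\cup\{\phi(f_a)\}$. Since $a$ and $b$ have different parities, the edge of color $\phi(f_a)$ at this copy of $w$ is $f_{b+1}$, which is used. Hence the color lies in $T_X(s)$. As $s\in\{r+2,r+3\}$, we have $T_X(s)\subseteq R(w)$ whether $w$ is young or old. So the chain takes a collector arc from $w$. By \eqref{eq:in}, the colors missing at $w$ lie in $P(w)$.
\end{proof}

\begin{lemma}[Crossing a collector]\label{lem:coll}
Suppose a regular chain takes a collector arc from a stub $y$ at which all missing colors lie in $P(y)$. Suppose that no copy of a head of a collector arc from $y$ was touched earlier. Then the chain takes zero or more further collector arcs from $y$. It next takes an arc with a color in $P(y)$ from a $(P(y),H)$-collector, for some half $H$, and all colors missing at that collector lie in $H$.
\end{lemma}

\begin{proof}
While $y$ is the pivot, its missing colors do not change. Since $G$ is simple, each arc taken from $y$ ends at a previously untouched copy of a collector. Let this collector have label $(P(y),H,\tau)$. The colors missing there are $\tau$ and the color of the hole, and they all lie in $H$.

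The stub $y$ has requested $\tau$, so a step with pivot $y$ takes another collector arc. A step with the collector as the pivot uses a color of $P(y)$. In either layer, the collector has an outgoing arc of each such color.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
The colors missing at $x$ lie in $H'$, and those missing at $x'$ lie in $H$. So the first step of a regular chain takes a track arc from $x$ or from $x'$, and Lemma~\ref{lem:track} applies. After that, Lemma~\ref{lem:coll} applies twice, then Lemma~\ref{lem:track} applies to a new track, and so on.

Let us check the hypotheses on touched vertices. Date each track by the creation of its source, and each collector by its own creation. Collector arcs lead to strictly later dates, and the collector arcs from one stub all lead to the same date. So, when the chain first takes a collector arc from $y$, nothing dated later than $y$ has been touched. Moreover, the only arcs that enter a track from outside end at its source.

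It follows that every step of a regular chain takes an arc. By \ref{N1}, the color that becomes missing at the head lies in the side of the head. So the colors missing at a copy of a network vertex always lie in its side. The two ends of the hole have different sides, and hence no regular chain is augmenting.

An augmenting chain therefore has a regular initial segment that touches an unfinished vertex. Such a vertex lies in a batch $(j,i)$ with $j=k$ or $i=D$. It remains to show that a regular chain needs at least $\max\{(j-1)L,\,i\}$ steps to touch a vertex $v$ of batch $(j,i)$.

We use induction on the number of tracks visited. Let the track of $v$ have its first segment in batch $(j',i')$. If it is the first track visited, then $(j',i')=(1,0)$. Otherwise the chain came to it from a stub in batch $(j',i'-1)$. In both cases, reaching the source takes at least $\max\{(j'-1)L,\,i'\}$ steps. This suffices if $v$ is in the first segment. If it is not, then $i=0$, and by Lemma~\ref{lem:track} the chain takes at least $(j-j')L$ more track arcs to reach $v$.
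\end{proof}

\section{Proof of Theorem~\ref{theo:lower}}\label{sec:lower}

It remains to bound the size of $G$.

\begin{lemma}\label{lem:count}
Collect a family of stubs among which at most $\nu$ different pairs $(R,P)$ occur. Fix $P$, and suppose that each bundle lies in $R(y)$ for at most $\lambda$ stubs $y$ with $P(y)=P$. Then for each half $H$, the number of $(P,H)$-collectors is $O(\lambda+p^2\nu)$.
\end{lemma}

\begin{proof}
At most $2p\lambda$ stubs $y$ have $P(y)=P$ and $R(y)\cap H\ne\varnothing$. Fix $\tau=H\langle i\rangle$ and a bundle $\rho$. A request for $\rho$ with label $(P,H,\tau)$ arises in one of two ways.

In the first, $\rho\subseteq R(y)$ and the pair of $y$ begins with $i$. There are at most $(p-1)(\lambda/\pi+\nu)$ such stubs. In the second, $\rho=H\langle j\rangle$ and the pair of $y$ is $(i,j)$ or $(j,i)$. There are at most $2(2p\lambda/\pi+\nu)$ such stubs. So each of the $p$ labels needs $O(\lambda/p+p\nu)$ collectors.
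\end{proof}

\begin{lemma}\label{lem:batch}
There is a constant $C_1$ such that processing a batch of segments from $F$ blocks creates at most $C_1\bigl(FK(h+p)/\pi+p^2\bigr)$ new blocks.
\end{lemma}

\begin{proof}
The tracks of a block are created together and extended together. So each residue modulo $\pi$ is the number of exactly $8Fh$ stretches of the batch. In both rounds of collecting we have $\nu=O(p^2)$.

Consider the first round. For an old vertex $y$ in stretch $r$, the set $P(y)$ determines $r$ modulo one of the numbers $p$ and $p-1$. A given bundle of $R(y)$ leaves at most two values of $r$ modulo the other. So for the sets $P$ of old vertices we may take $\lambda=16FhK$.

For young vertices, a given bundle lies in $R(y)$ for at most $6p$ of the $\pi$ phases. Each track has $3K+1$ young vertices. So when $P$ is a whole side we may take $\lambda=O(FKp)$. By Lemma~\ref{lem:count}, for every $P$ and $H$ the first layer has
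\begin{equation}\label{eq:layer}
O\bigl(FK(h+p)+p^4\bigr)
\end{equation}
$(P,H)$-collectors.

Each bundle lies in at most seven of the sets $P$ that occur in the first round. Hence in the second round we may take $\lambda$ of order \eqref{eq:layer}. By Lemma~\ref{lem:count} again, the number of new sources of each type is also bounded by \eqref{eq:layer}. A block has room for $\pi$ tracks of each type, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
Choose $\eta$ so small that $p-1\ge4C_1K$, and put $h=\lfloor\pi/(4C_1K)\rfloor$. Then $h\ge p$ and
\[
L=hK=\Theta(p^2)=\Theta(\eps^{-2}).
\]
Let $F_{j,i}$ be the number of blocks represented in batch $(j,i)$. Lemma~\ref{lem:batch} gives
\[
F_{j,i+1}\le F_{j,i}/2+C_1p^2 .
\]
Let $S_j=\sum_{i=0}^DF_{j,i}$ and $S_0=1$. Then $F_{j,0}=S_{j-1}$, so $S_j\le2S_{j-1}+2C_1p^2D$. The total number of blocks is therefore
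\[
S_k\le2^k(1+2C_1p^2D).
\]

A block has at most $8\pi(kL+1)$ vertices. Each stub makes at most $4p$ requests, and there are no more collectors than requests. Lifting multiplies the number of vertices by at most $N(\Delta+1)$. Hence $G$ has at most $2^kk^2\Delta^{O(1)}\le3^k\Delta^{C_2}$ vertices for a constant $C_2$.

Given $n\ge\Delta^{2C_2+2}$, take $k=\lfloor\log_3(n/\Delta^{C_2})\rfloor$ and add isolated vertices to reach $n$ vertices. Then $k\ge2$ and $k=\Omega(\log n)$. By Proposition~\ref{prop:long}, every augmenting chain has length at least $(k-1)L=\Omega(\eps^{-2}\log n)$.
\end{proof}

\begin{remk}\label{rem:gap}
In $G$, some color $g$ appears on pendant edges at both $x$ and $x'$. Recoloring these two edges frees $g$ for $e$. So the same instance has an augmenting subgraph with three edges. For $c\ge4$, Theorem~\ref{theo:upper} shows that this is the largest possible gap between chains and general augmenting subgraphs, up to a constant factor.
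\end{remk}

\section{Proof of Theorem~\ref{theo:upper}}\label{sec:upper}

Now let $G$ and $\phi$ be arbitrary, let $e$ be an uncolored edge, and assume $4\le c\le\Delta$. Put
\[
r=q/c,\qquad t=\max\{3,\lfloor c/4\rfloor\},\qquad \ell=\lceil C_3r^2\rceil,
\]
where $C_3$ is a large constant. Note that $q\le8rt$. For each vertex $v$, fix a set $M(v)$ of $c$ colors missing at $v$ under $\phi$, and a subset $\Gamma(v)\subseteq M(v)$ of size $t$.

\subsection{Rays and fans}

For $\gamma\in M(x)$ and a color $\delta$ present at $x$ under $\phi$, the \emph{ray} $W(x,\gamma,\delta)$ is the maximal path from $x$ whose edges have colors $\gamma$ and $\delta$ under $\phi$. A ray is \emph{long} if it has more than $\ell$ edges, and \emph{short} otherwise. Its \emph{body} consists of its first $\ell$ edges, or of all its edges if it is short.

A \emph{position} is a long ray $w_0w_1\dots$ together with an index $1\le j\le\ell$. Its \emph{center} is $x=w_j$, and its \emph{hole} is $xy_0$, where $y_0=w_{j-1}$. We write $\beta=\phi(xy_0)$, and $\alpha$ for the other color of the ray. Both colors are present at $x$ under $\phi$. There is also one \emph{initial position}, with hole $e=xy_0$ and center $x$, for which $\alpha$ and $\beta$ are undefined. At any position, a color is \emph{free} if it equals $\beta$ or is missing at $x$ under $\phi$.

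For each position we fix $t$ \emph{fans} $(xy_0,\dots,xy_k)$, built one after another. They depend only on $\phi$ and the position. A fan \emph{reserves} at most two colors at each of its leaves $y_j$, and it either is \emph{closing} or has a \emph{final color}.

When building a fan, let $U(v)$ be obtained from $M(v)$ by removing $\alpha$, the final colors of the earlier fans, and all colors reserved at $v$ by three earlier fans. Then $|U(v)|\ge c/4$. Indeed, at most three colors are removed if $t=3$, and at most $t+2t/3\le c/2$ are removed otherwise. Having chosen $y_0,\dots,y_k$, apply the first of the following rules that fits.
\begin{enumerate}[label=(F\arabic*)]
\item If $U(y_k)$ contains a free color, reserve it at $y_k$ and stop. The fan is closing.
\item\label{F2} If there are $m<k$ and $\delta\in U(y_k)\cap U(y_m)$, reserve $\delta$ at $y_k$ and at $y_m$, and stop. The final color is $\delta$.
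\item Choose $g_k\in U(y_k)$ and reserve it at $y_k$. Let $xy_{k+1}$ be the edge of color $g_k$, and continue.
\end{enumerate}
The sets $U(y_0),\dots,U(y_{k-1})$ are pairwise disjoint and contain no free color. So the leaves are distinct, and the fan has at most $4r+1\le5r$ edges. The final colors of the $t$ fans are distinct and differ from $\alpha$ and $\beta$. A given color is reserved at a given vertex by at most three of the fans.

An \emph{option} at the position consists of one of these fans and a color $\gamma\in\Gamma(x)$. If the fan has final color $\delta$, then the \emph{ray of the option} is $W(x,\gamma,\delta)$. Different options at a position have different rays.

Let $Q$ be a shiftable chain that ends at the hole of the position. An option is \emph{obstructed} by $Q$ if one of the following holds.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} The center is incident to an edge of $Q$ other than the last.
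\item\label{O2} A color reserved by the fan at a leaf is not currently missing there.
\item\label{O3} The body of the ray of the option contains an edge of $Q$.
\item\label{O4} The ray of the option is short, and the color in $\{\gamma,\delta\}$ that is missing at its last vertex under $\phi$ is not currently missing there.
\end{enumerate}

\begin{lemma}\label{lem:turn}
Suppose an option is not obstructed by $Q$. If it has a long ray $W$, then appending $xy_1,\dots,xy_m$ and the body of $W$ to $Q$ gives a shiftable chain, where $m$ is as in \ref{F2}. Otherwise, $Q$ extends to an augmenting chain by at most $5r+\ell$ edges.
\end{lemma}

\begin{proof}
Since \ref{O1} and \ref{O2} fail, we may append any initial part of the fan, and all free colors stay missing at $x$ as we do so. If the fan is closing, appending all of it gives an augmenting chain.

Otherwise let $W=w_0w_1\dots$ be the ray, with $w_0=x$. Append the fan up to $xy_m$. The colors $g_0,\dots,g_{m-1}$ differ from $\gamma$ and $\delta$, so the body of $W$ is still unused. We can append $w_0w_1$ because $\delta$ is missing at $y_m$, and then $w_1w_2$ because $\gamma$ is missing at $x$. For $j\ge1$, we can append $w_{j+1}w_{j+2}$ because its color became missing at $w_j$ when $w_{j-1}w_j$ was appended. So the whole body can be appended, which proves the first assertion.

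Suppose $W$ is short, and let $u$ be its last vertex. Let $g\in\{\gamma,\delta\}$ be the color missing at $u$ under $\phi$. After $W$ is appended, $g$ is missing at the neighbor of $u$ on $W$. If $u\ne y_m$, then $g$ is also missing at $u$, since \ref{O4} fails. The chain is then augmenting.

If $u=y_m$ and $\delta\ne g_m$, then $\delta$ differs from all of $g_0,\dots,g_{k-1}$. The same argument applies with $y_k$ in place of $y_m$.

Finally, suppose $u=y_m$ and $\delta=g_m$. Then $w_1=y_{m+1}$ and $k\ge m+2$, and the last edge of $W$ has color $\gamma$. Append the fan up to $xy_m$, and then append $W$ in reverse order. This is possible as before, because $\gamma$ is missing at $x$ and $\delta$ is missing at $y_m$. The hole is now $xy_{m+1}$, and $\delta$ is missing at $x$. Append $xy_{m+2},\dots,xy_k$, whose colors differ from $\gamma$ and $\delta$. The vertex $y_k$ is not on $W$, since it misses $\delta$ under $\phi$ and is not an end of $W$. So $\delta$ is missing at both $x$ and $y_k$, and the chain is augmenting.
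\end{proof}

\subsection{Counting histories}

An \emph{$s$-history} is a sequence of $s$ \emph{stages}. Stage $i$ consists of a position and an unobstructed option there with a long ray $W_i$. The position is the initial one if $i=1$, and it lies on $W_{i-1}$ otherwise. Here obstruction refers to the chain obtained from $(e)$ by applying Lemma~\ref{lem:turn} at the earlier stages, each time stopping at the hole of the next position.

Let $N_s$ be the number of $s$-histories. Put $S=\lceil3\log_2n\rceil+4$. Suppose, for a contradiction, that no augmenting chain from $e$ has length at most $1+S(5r+\ell)$. This bound is $O(\eps^{-2}\log n)$. By Lemma~\ref{lem:turn}, every unobstructed option within the first $S$ stages has a long ray. No option at the initial position is obstructed, so $N_1\ge1$.

A non-initial position is determined by its center $x$ and the ordered pair $(\alpha,\beta)$: follow the $\alpha\beta$-path from $x$, starting with color $\beta$, to the start of the ray. That start is the center of the previous position, and the ray determines the option chosen there. By induction we obtain:

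\begin{fact}\label{fact:decode}
Fix an $i$-history, an integer $s\ge i$, and a vertex $x$. There are at most $q^{2(s-i)}$ ways to extend the history to an $s$-history and choose a position on $W_s$ with center $x$.
\end{fact}

\begin{lemma}\label{lem:growth}
Let $\Lambda=\ell t^2/18$. Then $N_{s+1}\ge\Lambda N_s$ for $1\le s<S$.
\end{lemma}

\begin{proof}
We use induction on $s$, so that $N_i\le N_s/\Lambda^{s-i}$ for $1\le i\le s$.

Given an $s$-history, the \emph{rank} of a color is the largest $i$ such that it is a color of $W_i$, or $0$ if there is no such $i$. At each position on $W_s$, discard two colors of highest rank from $\Gamma(x)$. Also discard two non-closing fans whose final colors have the highest rank, or all non-closing fans if there are fewer than two. A \emph{candidate} is an $s$-history, a position on $W_s$, and an option there that uses nothing discarded. There are at least
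\[
\ell(t-2)^2N_s\ge2\Lambda N_s
\]
candidates. Each unobstructed candidate is an $(s+1)$-history. So it suffices to show that at most $\Lambda N_s$ candidates are obstructed.

Every edge of the chain lies in the fan of some stage $i\le s$ or in the body of some $W_i$. Call a pair $(v,g)$ \emph{consumed} if $g$ is missing at $v$ under $\phi$ but is not currently missing there. The color acquired by a vertex $w_j$ of a ray, $j\ge1$, is present there under $\phi$. So a stage can consume only the pairs $(y_j,g_j)$ with $j<m$, the pair $(y_m,\delta)$, and the pair $(x,\gamma)$. These are $O(r)$ pairs.

Charge each obstruction to a stage $i$ that supplies the offending edge or consumed pair. Fix $i$ and the first $i$ stages, and put $d=s-i$. We count the candidates charged to stage $i$ using Fact~\ref{fact:decode}.

\smallskip\noindent\textbf{Case 1: obstruction \ref{O1}.}
The center is a vertex of the fan of stage $i$, or else $d\ge1$ and it is a vertex of the body of $W_i$. There are $t^2$ options at each position. This gives $O(rt^2q^{2d})$ candidates, and $O(\ell t^2q^{2d})$ more if $d\ge1$.

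\smallskip\noindent\textbf{Case 2: obstruction \ref{O2}.}
There are $O(r)$ choices of the consumed pair $(v,g)$, and at most $q$ choices of the center, which is a neighbor of $v$. At each position, at most $3t$ options reserve $g$ at $v$. This gives $O(rqt\,q^{2d})=O(r^2t^2q^{2d})$ candidates.

\smallskip\noindent\textbf{Case 3: obstruction \ref{O4}, or \ref{O3} by a fan edge.}
For a consumed pair $(u,g)$, at most $q$ rays with $g$ as one of their colors end at $u$. An edge lies on at most $2q$ rays. So there are $O(rq)$ choices of the ray of the option. The ray determines the center and, given the position, the option. This gives $O(r^2t\,q^{2d})$ candidates.

\smallskip\noindent\textbf{Case 4: obstruction \ref{O3} by an edge of the body of $W_i$.}
There are at most $2q\ell$ choices of the ray. One of its two colors is a color of $W_i$, and so has rank at least $i$. This color was not discarded. Hence it and two discarded colors are three distinct colors of rank at least $i$, all taken from $\Gamma(x)$ or all taken from the final colors. Since $W_i$ has only two colors, one of the three has rank $j>i$. Neither $\Gamma(x)$ nor the set of final colors contains a color of $W_s$, so $i<j<s$. In particular, $d\ge2$.

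Now repeat the decoding behind Fact~\ref{fact:decode}. Once the position on $W_s$ is known, so are the at most $2t$ colors that lie in $\Gamma(x)$ or are final colors there. One of them is a color of $W_j$. So there are at most $4tq$ choices, instead of $q^2$, for the ordered pair of colors of $W_j$. There are at most $d$ choices of $j$. The number of candidates is thus at most
\[
2q\ell\cdot d\cdot4tq\cdot q^{2d-2}=8\ell t\,d\,q^{2d}.
\]

\smallskip
Put $\theta=q^2/\Lambda$. Since $q\le8rt$, we have $\theta=O(1/C_3)$. Sum the bounds above over $i$ and over the at most $N_s/\Lambda^{d}$ choices of the first $i$ stages. The number of obstructed candidates is at most
\[
O(N_s)\Bigl(r^2t^2\sum_{d\ge0}\theta^d+\ell t^2\sum_{d\ge1}d\,\theta^d\Bigr)=O(\Lambda N_s/C_3).
\]
This is at most $\Lambda N_s$ when $C_3$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:upper}]
For large $C_3$ we have $\Lambda\ge2q^2$, so Lemma~\ref{lem:growth} gives $N_S\ge(2q^2)^{S-1}$. On the other hand, there are at most $nq^2$ choices of $W_S$, and its start is the center of a position on $W_{S-1}$. Fact~\ref{fact:decode}, applied to the empty history, gives $N_S\le nq^2\cdot q^{2(S-1)}$. Thus
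\[
8n^3\le2^{S-1}\le nq^2\le4n^3,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{CHLPU18}

\bibitem[ABB+25]{ABB} S.~Assadi, S.~Behnezhad, S.~Bhattacharya, M.~Costa, S.~Solomon, and T.~Zhang. \emph{Vizing's theorem in near-linear time}, STOC (2025).

\bibitem[Ber22]{Ber} A.~Bernshteyn. \emph{A fast distributed algorithm for $(\Delta+1)$-edge-coloring}, J. Combin. Theory Ser.~B \textbf{152} (2022). arXiv:2006.15703.

\bibitem[BD23]{BD23} A.~Bernshteyn and A.~Dhawan. \emph{Fast algorithms for Vizing's theorem on bounded degree graphs}, arXiv:2303.05408.

\bibitem[BD24]{BD} A.~Bernshteyn and A.~Dhawan. \emph{A linear-time algorithm for $(1+\eps)\Delta$-edge-coloring}, arXiv:2407.04887.

\bibitem[BCSZ25]{BCSZ} S.~Bhattacharya, M.~Costa, S.~Solomon, and T.~Zhang. \emph{Even faster $(\Delta+1)$-edge coloring via shorter multi-step Vizing chains}, SODA (2025). arXiv:2410.12479.

\bibitem[CHLPU18]{CHLPU} Y.-J.~Chang, Q.~He, W.~Li, S.~Pettie, and J.~Uitto. \emph{The complexity of distributed edge coloring with small palettes}, SODA (2018).

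\bibitem[Chr23]{Chr} A.~B.~G.~Christiansen. \emph{The power of multi-step Vizing chains}, STOC (2023). arXiv:2210.07363.

\bibitem[DHZ19]{DHZ} R.~Duan, H.~He, and T.~Zhang. \emph{Dynamic edge coloring with improved approximation}, SODA (2019).

\bibitem[GP20]{GP} J.~Greb\'ik and O.~Pikhurko. \emph{Measurable versions of Vizing's theorem}, Adv. Math. \textbf{374} (2020), 107378.

\bibitem[Gro74]{Gro} J.~L.~Gross. \emph{Voltage graphs}, Discrete Math. \textbf{9} (1974).

\bibitem[MG92]{MG} J.~Misra and D.~Gries. \emph{A constructive proof of Vizing's theorem}, Inform. Process. Lett. \textbf{41} (1992).

\bibitem[Ros20]{Ros} M.~Rosenfeld. \emph{Another approach to non-repetitive colorings of graphs of bounded degree}, Electron. J. Combin. \textbf{27} (2020).

\bibitem[SK26]{SK} Y.~Sadeh and H.~Kaplan. \emph{Beyond Vizing chains: improved recourse in dynamic edge coloring}, arXiv:2602.09497.

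\bibitem[Viz64]{Viz} V.~G.~Vizing. \emph{On an estimate of the chromatic class of a $p$-graph}, Diskret. Analiz \textbf{3} (1964).

\end{thebibliography}

\end{document}
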